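\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath, amsthm, amssymb}

\DeclareMathOperator{\dist}{dist}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}

\numberwithin{equation}{section}

\begin{document}

\title[Algebraic numbers near missing digit sets]{Counting algebraic numbers near missing digit sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C(b,D)$ be a missing digit set of Hausdorff dimension $\gamma$. We count the algebraic numbers of degree at most $n$ and height at most $H$ that lie within $H^{-v}$ of $C(b,D)$. The heuristic behind a conjecture of Bugeaud and Durand allows at most $H^{\gamma+o(1)}$ of them once $v \geq 1+n/(1-\gamma)$. We show that this prediction is false for the middle-third Cantor set in every degree $n \geq 430$. It also fails in all large degrees when $\gamma<2/3$, and already in degree $3$ when $\gamma<1/4$. For $v=\tau n$ with $2 \leq \tau<3$, the exponent of the counting function has exact order $\gamma n$. We do not decide the dimension conjecture of Bugeaud and Durand itself, but our results show that its upper bound cannot come from the natural cover.
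\end{abstract}
\maketitle

\section{Introduction}
Mahler \cite{Mahler84} raised two problems about the middle-third Cantor set $C$: how well its elements can be approximated by rational numbers, and whether it contains an irrational algebraic number. Between them lies the problem of approximating the elements of $C$ by algebraic numbers of bounded degree, which was considered in \cite{BD16,Kristensen06,LSV07}. Let $\A_n$ be the set of real algebraic numbers of degree at most $n$. The \textit{height} $H(\alpha)$ of $\alpha \in \A_n$ is the largest absolute value of a coefficient of its minimal polynomial over $\Z$. For $v \geq n+1$, put
\[
W_n(v)=\left\{x \in [0,1] \colon |x-\alpha|<H(\alpha)^{-v} \text{ for infinitely many } \alpha \in \A_n\right\}.
\]
Baker and Schmidt \cite{BS70} proved that $\dim_{\rm H} W_n(v)=(n+1)/v$.

Given an integer $b \geq 3$ and a set $D \subseteq \{0,\ldots,b-1\}$ with $2 \leq \#D \leq b-1$, the \textit{missing digit set} $C(b,D)$ consists of the sums $\sum_{i \geq 1} d_i b^{-i}$ with all $d_i \in D$. Its Hausdorff dimension is $\gamma=\log \#D/\log b$, and $C=C(3,\{0,2\})$. Kristensen used the separation of algebraic numbers to obtain the following bound.

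\begin{thm}[\cite{Kristensen06}] \label{thm:K}
We have $\dim_{\rm H}(W_n(v) \cap C(b,D)) \leq 2n\gamma/v$.
\end{thm}

For large $v$, Bugeaud and Durand expect a value that does not depend on $n$. They state their conjecture in terms of Koksma's exponent, which corresponds to $v-1$.

\begin{conj}[\cite{BD16}] \label{conj:BD}
Let $\gamma=\log 2/\log 3$. For all $n \geq 1$ and $v \geq n+1$,
\[
\dim_{\rm H}(W_n(v) \cap C)=\frac{\max\{n+1-(1-\gamma)v,\ \gamma\}}{v}.
\]
\end{conj}

The numerator comes from a count. There are about $H^{n+1}$ numbers in $\A_n \cap [0,1]$ of height at most $H$, and the $H^{-v}$-neighbourhood of $C$ has length about $H^{-(1-\gamma)v}$. If algebraic numbers were placed at random, about $H^{n+1-(1-\gamma)v}$ of them would fall in this neighbourhood. The second term accounts for the triadic rationals in $C$, of which there are about $H^{\gamma}$ up to height $H$. Dividing the exponent of the count by $v$ gives the upper bound that the natural cover of $W_n(v) \cap C$ would provide.

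For $n=1$, counting rational numbers in or near a fractal is the standard approach to such problems; see \cite{BFR11,CVY24,HL26a}. In particular, He and Liao \cite{HL26b} proved Conjecture~\ref{conj:BD} for $n=1$ and $v$ close to $2$. We study the count for $n \geq 2$. Let $N_n(H,v)$ be the number of \emph{irrational} $\alpha \in \A_n$ such that
\[
H(\alpha) \leq H \quad \text{and} \quad \dist(\alpha,C(b,D))<H^{-v}.
\]
The following question is our formulation of the estimate on which Conjecture~\ref{conj:BD} rests.

\begin{ques} \label{ques}
Is it true that, for all $v \geq n+1$ and $\varepsilon>0$,
\begin{equation} \label{eq:prediction}
N_n(H,v) \ll H^{\max\{n+1-(1-\gamma)v,\ \gamma\}+\varepsilon}\ ?
\end{equation}
\end{ques}

The maximum in \eqref{eq:prediction} equals $\gamma$ exactly when $v \geq v_n$, where
\[
v_n=\frac{n}{1-\gamma}+1.
\]
For the middle-third Cantor set, $1/(1-\gamma)=2.7095\ldots$, and the answer to Question~\ref{ques} is negative.

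\begin{thm} \label{thm:cantor}
Let $C(b,D)$ be the middle-third Cantor set, $n \geq 430$ and $v=2.71n+1$. Then, for all large $H$,
\[
N_n(H,v) \gg H^{22\gamma/21}.
\]
In particular, \eqref{eq:prediction} is false.
\end{thm}

The discrepancy grows with the degree. For $1<\tau<3$, define
\[
c(\tau)=\max\left\{1-\frac{\tau}{2},\ \left(1-\sqrt{\tau/3}\right)^2\right\}>0.
\]

\begin{thm} \label{thm:linear}
Let $C(b,D)$ be a missing digit set with Hausdorff dimension $\gamma$, let $1<\tau<3$, and let $n$ be sufficiently large in terms of $\tau$. Then, for all large $H$,
\[
N_n(H,\tau n) \gg H^{\gamma(c(\tau)n-2)}.
\]
If $\tau \geq 2$, we also have $N_n(H,\tau n) \ll H^{2\gamma n}$.
\end{thm}

The upper bound here is the count that underlies Theorem~\ref{thm:K}. So for $2 \leq \tau<3$, its exponent is optimal up to a factor depending only on $\tau$. If $\gamma<2/3$, we can choose $\tau$ between $1/(1-\gamma)$ and $3$. Then \eqref{eq:prediction} predicts the exponent $\gamma$ for all large $n$, while the true exponent tends to infinity with $n$.

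For thinner sets, the prediction fails in small degree.

\begin{thm} \label{thm:thin}
Let $n \geq 3$ and let $C(b,D)$ be a missing digit set with Hausdorff dimension $\gamma<(n-2)/(2n-2)$. Then there exists $\delta>0$ such that $N_n(H,v_n) \gg H^{\gamma+\delta}$ for all large $H$.
\end{thm}

All three lower bounds are consequences of the next result.

\begin{thm} \label{thm:main}
Let $C(b,D)$ be a missing digit set with Hausdorff dimension $\gamma$, let $2 \leq m \leq n$ be integers, and let $0<\theta \leq 1$ and $v \geq n+1$. The following hold for all large $H$.
\begin{enumerate}
\item If $v<2m+1-2\theta$, then
\[
N_n(H,v) \gg H^{\gamma(n-m+\theta)}.
\]
\item If $m \geq 5$ and $v<(3m-2-3\theta)/(1+\theta)$, then
\[
N_n(H,v) \gg H^{\gamma(n-m+1)\theta/(1+\theta)}.
\]
\end{enumerate}
\end{thm}

\begin{remarks}
{\rm (i)} These results answer Question~\ref{ques}, but they fall short of deciding Conjecture~\ref{conj:BD}. The numbers we construct are too concentrated to give a new lower bound for the Hausdorff dimension; see Section~\ref{sec:further}.

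{\rm (ii)} Part (1) reaches $v \approx 2n$, which is beyond $v_n$ only if $\gamma<1/2$. The middle-third Cantor set requires part (2), which reaches $v \approx 3n$. This suffices because $2^3<3^2$, that is, $\log 2/\log 3<2/3$.

{\rm (iii)} Our polynomials are perturbations of $qY-1$ by terms of high degree. Perturbations of this kind are familiar from examples of Mignotte \cite{Mignotte82} on root separation. Here they have many free coefficients, each of which reappears as a block of digits of a root.
\end{remarks}

Section~\ref{sec:pre} collects facts about heights and digits. In Section~\ref{sec:poly} we give an example and construct two families of polynomials. The theorems are proved in Section~\ref{sec:proof}. Section~\ref{sec:further} draws the consequences for Conjecture~\ref{conj:BD} and lists some questions.

\section{Preliminaries} \label{sec:pre}
We write $X \ll Y$, or $Y \gg X$, if $|X| \leq KY$ for some constant $K>0$, and $X \asymp Y$ if both $X \ll Y$ and $Y \ll X$ hold. These constants may depend on $b$, $D$, $n$, $m$, $\theta$ and $v$. They never depend on $H$, or on the integers $q$ and $u_i$ introduced below.

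\subsection{Heights}
The height $H(P)$ of a polynomial $P$ is the largest absolute value of its coefficients. We use two standard facts. The first follows from Gelfond's inequality. The second combines Liouville's inequality with Mahler's bound for the distance between conjugates.

\begin{lem}[{\cite[Appendix A]{Bugeaud04}}] \label{lem:height}
Let $n \geq 1$.
\begin{enumerate}
\item If $\alpha$ is a root of a nonzero polynomial $P \in \Z[X]$ of degree at most $n$, then $H(\alpha) \ll H(P)$.
\item If $\alpha,\beta \in \A_n$ are distinct and have height at most $H$, then $|\alpha-\beta| \gg H^{-2n}$.
\end{enumerate}
\end{lem}

\subsection{Blocks of digits}
The set $D$ need not contain $0$. As in \cite{LLW23}, we deal with this by a shift to the leftmost point of $C(b,D)$. Put
\[
d_0=\min D, \quad x_0=\frac{d_0}{b-1}, \quad D'=D-d_0, \quad a=\max D'.
\]
Thus $0 \in D'$ and $a \geq 1$. For $k \geq 1$, let
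\[
U_k=\left\{\sum_{j=0}^{k-1} d_j' b^j \colon d_j' \in D' \text{ for all } j\right\}.
\]
The set $U_k$ consists of $b^{\gamma k}$ integers in $[0,b^k)$, and $U_k \subseteq U_{k+1}$.

\begin{lem} \label{lem:digits}
Let $q=b^{\ell}$ with $\ell \geq 1$, and let $w_2,\ldots,w_{n+1} \in U_{\ell}$. Then
\[
x_0+\frac{a}{q}+\sum_{i=2}^{n+1} \frac{w_i}{q^i} \in C(b,D).
\]
The points given by different tuples $(w_i)$ are at least $q^{-n-1}$ apart.
\end{lem}
\begin{proof}
Put $w_1=a$, which also lies in $U_{\ell}$. The digits of $w_i q^{-i}$ occupy the places $(i-1)\ell+1,\ldots,i\ell$. These blocks are disjoint, so $\sum_{i=1}^{n+1} w_i q^{-i}$ has all its digits in $D'$ and determines the $w_i$. Adding $x_0=\sum_{j \geq 1} d_0 b^{-j}$ increases every digit by $d_0$, which proves the first assertion. The second holds because all these points lie in $x_0+q^{-n-1}\Z$.
\end{proof}

\begin{lem} \label{lem:affine}
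Let $y$ be a real root of a nonzero polynomial $P \in \Z[Y]$ of degree at most $n$. Then $\alpha=x_0+ay$ belongs to $\A_n$, and $H(\alpha) \ll H(P)$.
\end{lem}
\begin{proof}
The number $\alpha$ is a root of
\[
a^n(b-1)^n\, P\left(\frac{(b-1)X-d_0}{a(b-1)}\right).
\]
This is a nonzero integer polynomial of degree at most $n$ and height $\ll H(P)$, so Lemma~\ref{lem:height}(1) applies.
\end{proof}

\section{Polynomials with a root near the missing digit set} \label{sec:poly}
The following example shows why the random count can fail.

\begin{exmp}
Take $b=10$ and $D=\{0,1\}$, so that $\gamma=0.3010\ldots$. Let $q$ be a large power of $10$, and let $u_3<q^{1/10}$ and $u_4<q$ be non-negative integers written with the digits $0$ and $1$. The equation
\[
qY=1+u_3Y^3+u_4Y^4
\]
has coefficients at most $q$. By Lemma~\ref{lem:first} below, it has a root
\[
y=\frac{1}{q}+\frac{u_3}{q^4}+\frac{u_4}{q^5}+O(q^{-6.8}).
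\]
The main term belongs to $C(10,\{0,1\})$, and there are $\asymp q^{1.1\gamma}$ pairs $(u_3,u_4)$. On the other hand, for $n=4$ and $v=6.75$ we have $n+1-(1-\gamma)v=0.28\ldots<\gamma$. So \eqref{eq:prediction} would allow only $q^{\gamma+o(1)}$ irrational roots of this kind.
\end{exmp}

The root in this example depends linearly on several coefficients, up to an error far smaller than the average gap between algebraic numbers of the same height. Our first lemma is the general form of this observation. Throughout this section, $2 \leq m \leq n$ and $0<\theta \leq 1$ are fixed, $q$ is a sufficiently large integer, and $t=1/q$.

\begin{lem} \label{lem:first}
Let $u_m,\ldots,u_n$ be integers with $0 \leq u_m<q^{\theta}$ and $0 \leq u_i<q$ for $i>m$. Then there exists $\alpha \in \A_n$ with $H(\alpha) \ll q$ such that
\begin{align}
\left|\alpha-x_0-\frac{a}{q}\right| &\ll q^{\theta-m-1}, \label{eq:first_location}\\
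\left|\alpha-x_0-\frac{a}{q}-\sum_{i=m}^{n} \frac{u_i}{q^{i+1}}\right| &\ll q^{-(2m+1-2\theta)}. \label{eq:first_error}
\end{align}
\end{lem}
\begin{proof}
Let
\[
f(Y)=\frac{1}{aq}\sum_{i=m}^{n} u_iY^i \quad \text{and} \quad F(Y)=Y-t-f(Y).
\]
For $i>m$ we have $u_it^i \leq q^{1-i} \leq q^{-m}$. Hence, on the interval $[t,2t]$,
\begin{equation} \label{eq:first_f}
0 \leq f \ll q^{\theta-m-1} \quad \text{and} \quad 0 \leq f' \ll q^{\theta-m}.
\end{equation}
Clearly $F(t) \leq 0$. Since $\theta<m$, we have $F(2t)=t-f(2t)>0$ for large $q$. So $F$ has a root $y \in [t,2t]$, and
\begin{equation} \label{eq:first_y}
y-t=f(y) \ll q^{\theta-m-1}.
\end{equation}
By the mean value theorem, \eqref{eq:first_f} and \eqref{eq:first_y},
\begin{equation} \label{eq:first_y2}
|y-t-f(t)|=|f(y)-f(t)| \ll q^{\theta-m} \cdot q^{\theta-m-1}.
\end{equation}
The polynomial
\[
aqF(Y)=a(qY-1)-\sum_{i=m}^{n} u_iY^i
\]
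is nonzero, and it has integer coefficients, degree at most $n$ and height $\ll q$. Put $\alpha=x_0+ay$. Lemma~\ref{lem:affine} gives $H(\alpha) \ll q$. Multiplying \eqref{eq:first_y} and \eqref{eq:first_y2} by $a$ gives \eqref{eq:first_location} and \eqref{eq:first_error}.
\end{proof}

In this proof, we aimed at the number $t+f(t)$ and replaced the constant $f(t)$, whose denominator is very large, by the polynomial $f(Y)$. A better substitute is the tangent line approximation $f(Y)+(t-Y)f'(Y)$, as in Newton's method. It is still linear in $t$, so clearing denominators costs a single factor $q$, while the error becomes cubic in $f$.

\begin{lem} \label{lem:second}
Let $u_m,\ldots,u_n$ be integers in $[0,q^{\theta})$, and suppose $m \geq 5$. Then there exists $\alpha \in \A_n$ with $H(\alpha) \ll q^{1+\theta}$ such that
\begin{align}
\left|\alpha-x_0-\frac{a}{q}\right| &\ll q^{\theta-m}, \label{eq:second_location}\\
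\left|\alpha-x_0-\frac{a}{q}-\sum_{i=m}^{n} \frac{u_i}{q^{i}}\right| &\ll q^{-(3m-2-3\theta)}. \label{eq:second_error}
\end{align}
\end{lem}
\begin{proof}
This time, let
\[
f(Y)=\frac{1}{a}\sum_{i=m}^{n} u_iY^i \quad \text{and} \quad F(Y)=(Y-t)(1+f'(Y))-f(Y).
\]
On the interval $[t,2t]$, we have
\begin{equation} \label{eq:second_f}
0 \leq f \ll q^{\theta-m}, \quad f' \geq 0, \quad 0 \leq f'' \ll q^{\theta-m+2}.
\end{equation}
Again $F(t) \leq 0$. Since $\theta-m<-1$, we have $F(2t) \geq t-f(2t)>0$ for large $q$. So $F$ has a root $y \in [t,2t]$, and
\begin{equation} \label{eq:second_y}
y-t=\frac{f(y)}{1+f'(y)} \ll q^{\theta-m}.
\end{equation}
The equation $F(y)=0$ can be written as $y-t=f(y)+(t-y)f'(y)$. Taylor's theorem at $y$ therefore gives some $\eta \in [t,y]$ with
\[
f(t)=y-t+\frac{f''(\eta)}{2}(y-t)^2.
\]
Together with \eqref{eq:second_f} and \eqref{eq:second_y}, this yields
\begin{equation} \label{eq:second_y2}
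|y-t-f(t)| \ll q^{\theta-m+2} \cdot q^{2(\theta-m)}=q^{-(3m-2-3\theta)}.
\end{equation}
Finally,
\[
aqF(Y)=(qY-1)\left(a+\sum_{i=m}^{n} iu_iY^{i-1}\right)-q\sum_{i=m}^{n} u_iY^i
\]
is an integer polynomial of degree at most $n$ and height $\ll q^{1+\theta}$. It is nonzero because its constant term is $-a$. By Lemma~\ref{lem:affine}, \eqref{eq:second_y} and \eqref{eq:second_y2}, the number $\alpha=x_0+ay$ has the required properties.
\end{proof}

\section{Proofs of the theorems} \label{sec:proof}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
We treat the two parts together. Let $q=b^{\ell}$ with $\ell$ large. In part (1), put
\[
\kappa=1, \quad E=2m+1-2\theta, \quad \mathcal{U}=U_{\lfloor \theta\ell \rfloor} \times U_{\ell}^{\,n-m}.
\]
In part (2), put
\[
\kappa=1+\theta, \quad E=3m-2-3\theta, \quad \mathcal{U}=U_{\lfloor \theta\ell \rfloor}^{\,n-m+1}.
\]
In both cases, the hypotheses on $v$ give
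\begin{equation} \label{eq:E}
E>\kappa v \geq n+1.
\end{equation}

For $u=(u_m,\ldots,u_n) \in \mathcal{U}$, let $\alpha_u$ be the number provided by Lemma~\ref{lem:first} in part (1), and by Lemma~\ref{lem:second} in part (2). There is a constant $K$, independent of $q$ and $u$, such that $H(\alpha_u) \leq Kq^{\kappa}$. Given a large $H$, we take the largest $\ell$ for which $Kq^{\kappa} \leq H$. Then
\[
H(\alpha_u) \leq H \quad \text{and} \quad q^{\kappa} \asymp H.
\]

By \eqref{eq:first_error} or \eqref{eq:second_error}, we have $|\alpha_u-\xi_u| \ll q^{-E}$, where $\xi_u$ is a point of the form considered in Lemma~\ref{lem:digits}. Here the $u_i$ fill consecutive blocks and the remaining blocks are zero. In particular, $\xi_u \in C(b,D)$. By \eqref{eq:E}, it follows that
\[
\dist(\alpha_u,C(b,D))<H^{-v}
\]
for all $u \in \mathcal{U}$ when $H$ is large. The points $\xi_u$ are $q^{-n-1}$-separated and $E>n+1$, so the numbers $\alpha_u$ are pairwise distinct for large $H$.

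It remains to discard the rational $\alpha_u$. We have $\theta-m-1 \leq -2$ in part (1), and $\theta-m \leq -2(1+\theta)$ in part (2). So \eqref{eq:first_location} and \eqref{eq:second_location} place all the $\alpha_u$ in an interval of length $\ll q^{-2\kappa} \ll H^{-2}$. Distinct rational numbers of height at most $H$ differ by at least $H^{-2}$. Hence only $O(1)$ of the $\alpha_u$ are rational, and
\[
N_n(H,v) \geq \#\mathcal{U}-O(1).
\]
Now $\#\mathcal{U} \asymp q^{\gamma(n-m+\theta)}$ in part (1), and $\#\mathcal{U} \asymp q^{\gamma(n-m+1)\theta}$ in part (2). Substituting $q \asymp H^{1/\kappa}$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cantor}]
Take $m=n-21$ and $\theta=1/20$. Then
\[
\frac{(n-m+1)\theta}{1+\theta}=\frac{22}{21} \quad \text{and} \quad \frac{3m-2-3\theta}{1+\theta}=\frac{60n-1303}{21}.
\]
The last quantity exceeds $v=2.71n+1$ if and only if $3.09n>1324$, which holds for $n \geq 430$. Theorem~\ref{thm:main}(2) gives the lower bound. Since $v>v_n$, the maximum in \eqref{eq:prediction} is $\gamma$, so \eqref{eq:prediction} fails for $\varepsilon<\gamma/21$.
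\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Let $n$ be large, so that $\tau n \geq n+1$. Put
\[
\lambda=\sqrt{\tau/3}, \quad \theta=\frac{1}{\lambda}-1, \quad m=\lfloor \lambda n \rfloor+3.
\]
Since $1/2<\lambda<1$, we have $0<\theta<1$, and $5 \leq m \leq n$ for large $n$. Moreover,
\[
\frac{3m-2-3\theta}{1+\theta}>\lambda(3\lambda n+1)>\tau n
\]
and
\[
\frac{(n-m+1)\theta}{1+\theta} \geq ((1-\lambda)n-2)(1-\lambda) \geq (1-\lambda)^2n-2.
\]
By Theorem~\ref{thm:main}(2), the lower bound holds with $(1-\lambda)^2$ in place of $c(\tau)$.

If $\tau<2$, we may also take $\theta=1$ and $m=\lfloor (\tau n+1)/2 \rfloor+1$. Then $2 \leq m \leq n$ for large $n$, and
\[
2m+1-2\theta>\tau n, \quad n-m+\theta \geq \left(1-\frac{\tau}{2}\right)n-\frac{1}{2}.
\]
By Theorem~\ref{thm:main}(1), the lower bound holds with $1-\tau/2$ in place of $c(\tau)$. This proves the first assertion.

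The upper bound is the separation argument of \cite{Kristensen06}. If $\tau \geq 2$, the $H^{-\tau n}$-neighbourhood of $C(b,D)$ is covered by $\ll H^{2\gamma n}$ intervals of length $H^{-2n}$. By Lemma~\ref{lem:height}(2), each of them contains $O(1)$ elements of $\A_n$ of height at most $H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:thin}]
The hypothesis on $\gamma$ is equivalent to $v_n<2n-1$. Choose $0<\theta \leq 1$ with $v_n<2n-1-2\theta$. Theorem~\ref{thm:main}(1) with $m=n-1$ and $v=v_n$ gives the result with $\delta=\gamma\theta$.
\end{proof}

\section{Further discussion} \label{sec:further}
\subsection{The natural cover}
The set $W_n(v) \cap C(b,D)$ is covered by the intervals of radius $H(\alpha)^{-v}$ about those $\alpha \in \A_n$ for which $\dist(\alpha,C(b,D))<H(\alpha)^{-v}$, even after finitely many of them are removed. Let $s_n(v)$ be the infimum of all $s>0$ such that
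\begin{equation} \label{eq:series}
\sum_{\substack{\alpha \in \A_n \\ \dist(\alpha,C(b,D))<H(\alpha)^{-v}}} H(\alpha)^{-vs}<\infty.
\end{equation}
Then $\dim_{\rm H}(W_n(v) \cap C(b,D)) \leq s_n(v)$. For approximation to the middle-third Cantor set by triadic rationals, the analogous inequality is an equality, by the zero-full law of Levesley, Salp and Velani \cite{LSV07}. For algebraic numbers, equality is incompatible with Conjecture~\ref{conj:BD}.

\begin{cor} \label{cor:cover}
For every missing digit set and every $1<\tau<3$,
\[
\liminf_{n \to \infty} s_n(\tau n) \geq \frac{\gamma c(\tau)}{\tau}>0.
\]
For the middle-third Cantor set, $n \geq 430$ and $v=2.71n+1$, we have $s_n(v) \geq 22\gamma/(21v)$. Hence, for each such $n$, either Conjecture~\ref{conj:BD} is false or
\[
\dim_{\rm H}(W_n(v) \cap C)<s_n(v).
\]
\end{cor}
\begin{proof}
Each $\alpha$ counted by $N_n(H,v)$ contributes at least $H^{-vs}$ to \eqref{eq:series}. So a bound $N_n(H,v) \gg H^{\beta}$ for all large $H$ forces the series to diverge for $s<\beta/v$. Now apply Theorems~\ref{thm:linear} and~\ref{thm:cantor}.
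\end{proof}

For $2.71<\tau<3$, Conjecture~\ref{conj:BD} says that the dimension of $W_n(\tau n) \cap C$ tends to $0$ as $n \to \infty$. By Corollary~\ref{cor:cover}, the natural cover cannot prove even this weaker statement.

\subsection{Location of the algebraic numbers}
The excess is present in every part of the missing digit set.

\begin{cor} \label{cor:local}
Let $I$ be an open interval that meets $C(b,D)$. Theorem~\ref{thm:main} remains true if only the numbers $\alpha \in I$ are counted, with constants that also depend on $I$.
\end{cor}
\begin{proof}
There are integers $p \geq 0$ and $j \geq 1$ such that the map $S(x)=(p+x)/b^j$ sends $[0,1]$ into $I$ and $C(b,D)$ into itself. The numbers $\alpha_u$ in the proof of Theorem~\ref{thm:main} lie in $[x_0,x_0+2a/q]$, which is contained in $[0,1]$ for large $q$. The map $S$ is injective and contracting, and it preserves the degree of an algebraic number. As in Lemma~\ref{lem:affine}, it multiplies heights by at most $O(b^{jn})$. So the same proof applies to the numbers $S(\alpha_u)$, with a larger constant $K$.
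\end{proof}

The factor $b^{jn}$ is the reason why we obtain no new lower bound for the Hausdorff dimension. At height $H$, this argument lets us choose only $O((\log H)/n)$ initial digits, and the next free digits come after about $n\log H$ places, up to a constant factor. Thus the numbers $S(\alpha_u)$ can be covered by few short intervals, although there are many of them. Our results are therefore consistent with Conjecture~\ref{conj:BD}, but a proof of it would have to use this concentration.

\subsection{Open questions}
Our construction gives nothing for $v \geq 3n$, and it does not contradict \eqref{eq:prediction} when $n=2$ or $\gamma \geq 2/3$.

\begin{ques}
For the middle-third Cantor set and fixed $\tau>3$, is
\[
\limsup_{H \to \infty} \frac{\log (1+N_n(H,\tau n))}{\log H}
\]
bounded as $n \to \infty$?
\end{ques}

\begin{ques}
Does \eqref{eq:prediction} hold for quadratic irrationals? Does it hold in every degree for some missing digit set?
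\end{ques}

\end{document}
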